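\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem 3.1}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
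\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cln}{Claim}

\title[Restriction of adjoint ideals in arbitrary characteristic]{Restriction of adjoint ideals along subvarieties\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takagi's restriction formula computes the adjoint ideal along a normal Gorenstein subvariety $X$ of a smooth complex variety, restricted to $X$, in terms of the l.c.i.~defect ideal. We prove a restriction formula for reduced subschemes of singular ambient spaces in every characteristic, including mixed characteristic. The original form of the formula holds for complete intersections and in dimension at most two, but fails for a Gorenstein threefold in every positive characteristic. In residue characteristic $p\ge\dim X-1$, the restriction is the sum of the test modules of the Bourbaki ideals of the conormal module. This bound on $p$ is optimal up to one.
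\end{abstract}

\maketitle

\section*{Introduction}

Restriction formulas for adjoint ideals are the ideal-theoretic form of inversion of adjunction. Let $X$ be a normal Gorenstein subvariety of a smooth complex variety $A$, and let $Y$ be a positive real combination of closed subschemes not containing $X$. Takagi \cite[Theorem 3.1]{Ta1} proved that
\begin{equation}\label{takagi}
\adj_X(A,Y)\sO_X=\J(X,V(\cD_X)+Y|_X),
\end{equation}
where $\cD_X$ is the l.c.i.~defect ideal of \cite{Ka}. Eisenstein \cite{Ei} extended this to $\Q$-Gorenstein $X$, and a second proof is in \cite{Ta2}. For an arbitrary subvariety $X$, the right-hand side becomes the Mather multiplier ideal; see Ein--Ishii--Musta\c{t}\u{a} \cite{EIM}.

In positive characteristic, $\adj_X(A,Y)$ is replaced by Takagi's test ideal $\widetilde\tau_I$ along the ideal $I$ of $X$. The two agree after reduction modulo $p\gg0$, where the bound on $p$ depends on $X$ and on $Y$ \cite{Ta2}. For fixed $p$, Schwede \cite{Sc} and Smolkin \cite{Sm} describe restrictions of such ideals through the $p^{-e}$-linear maps induced on $X$. In mixed characteristic, restriction theorems along divisors were proved in \cite{MSTWW}, \cite{BMP1} and \cite{TY}. The purpose of this paper is to determine what becomes of \eqref{takagi} in a fixed, possibly mixed, characteristic and in any codimension.

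Let $A=\Spec S$, where $S$ is a complete Noetherian local domain with infinite residue field of characteristic $p\ge0$. Let $X=V(I)$ be a reduced closed subscheme of pure codimension $c\ge1$, and assume that $A$ is regular at the generic points of $X$. Neither $A$ nor $X$ is required to be normal or $\Q$-Gorenstein. Using alterations, we define a submodule $\adj_X(A,Y)$ of $\omega_A$. For regular $A$, it is Takagi's adjoint ideal in characteristic zero and is $\widetilde\tau_I$ in the $F$-finite case.

Let $\cN$ be the conormal module $I/I^2$ modulo torsion. For $f=(f_1,\dots,f_{c-1})$ with $f_i\in I$, put
$$\cD=\textstyle\bigwedge^c\cN/\text{torsion},\qquad \cD_f=f_1\wedge\dots\wedge f_{c-1}\wedge\cN\subseteq\cD .$$
In Takagi's situation, $\cD$ is identified with $\cD_X$. The $\cD_f$ are the Bourbaki ideals of $\cN$ (cf.~\cite{SUV}). To a torsion-free module $\cM$ on $X$ we attach a test module $\tau(X,\cM,Y)$. If $\cM$ has rank one, this is the usual test module, or multiplier module, of a fractional ideal together with $Y|_X$. Let $\ell$ be the analytic spread of $\cD$. Thus $\ell\le\max\{1,\dim X\}$, and $\ell=1$ if $I$ has $c$ generators.

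\begin{mainthm}
In the above situation, $\adj_X(A,Y)|_X=\tau(X,\cN,Y)$ and
$$\sum_f\tau(X,\cD_f,Y)\subseteq\adj_X(A,Y)|_X\subseteq\tau(X,\cD,Y).$$
\begin{enumerate}
\item If $p=0$, or $c=1$, or $\ell\le2$, then both inclusions are equalities.
\item If $p\ge\ell-1$, and in particular if $p\ge\dim X-1$, then
$$\adj_X(A,Y)|_X=\sum_f\tau(X,\cD_f,Y).$$
\end{enumerate}
\end{mainthm}

Part (1) contains \eqref{takagi} and the generalizations quoted above. It extends them to complete intersections and to surfaces in all characteristics. Part (2) is the main new assertion. Its bound on $p$ is independent of $A$ and $Y$, and it covers all threefolds.

One would like \eqref{takagi} itself to hold in every characteristic. This is false: for every prime $p$ and every $d\ge3$, it fails for a normal Gorenstein $X$ of dimension $d$ in a regular $A$ (Example \ref{threefold}). The formula in (2) can fail whenever $\dim X\ge p+3$ (Example \ref{segre}). We do not know whether it holds when $\dim X=p+2$.

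The equality $\adj_X(A,Y)|_X=\tau(X,\cN,Y)$ follows quickly from the lifting method of \cite{BMP1}, applied to the blowing-up of $X$. The work lies in computing $\tau(X,\cN,Y)$. Takagi's reduction to a single general link uses a Bertini theorem, and such theorems fail for test ideals \cite{By}. We use instead Skoda-type decompositions on the projectivization of $\cN$, together with polynomial identities whose $p^e$-th roots remain valid modulo $p^{1/p^e}$.

As a corollary, we characterize pure $F$-regularity along a Gorenstein subvariety in a fixed characteristic (Corollary \ref{inversion}).

\section{Stable sections and adjoint modules}

In this section, we recall the stable sections of \cite{BST}, \cite{BMP1} and \cite{TY} in a form that does not depend on the characteristic, and we define adjoint modules.

Throughout the paper, $(S,\m)$ is a complete Noetherian local domain with infinite residue field $k$ of characteristic $p\ge0$, and $A=\Spec S$. An \emph{$A$-variety} is an integral scheme $V$ projective over $A$, not necessarily dominating $A$. Its canonical sheaf $\omega_V$ is defined by a fixed dualizing complex on $A$. A line bundle is \emph{big} if it is big on the generic fiber of $V$ over its image. We write $H^i_\m(V,-)$ for the cohomology of $R\Gamma_\m R\Gamma(V,-)$. If $n=\dim V$ and $\mathcal F$ is coherent, the Matlis dual of $H^n_\m(V,\mathcal F)$ is $\Hom(\mathcal F,\omega_V)$.

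An \emph{alteration} of $V$ is a surjective generically finite morphism $g:V'\to V$ from a normal $A$-variety. We take all function fields inside one algebraic closure of that of $V$, so that alterations form a cofiltered system.

\begin{thm}\label{vanishing}
If $L$ is a big and semiample line bundle on an $A$-variety $V$, then $\varinjlim_{V'}H^i_\m(V',g^*L^{-1})=0$ for all $i<\dim V$.
\end{thm}

For $p>0$, every class on $V'$ dies on a finite cover of $V'$, by Bhatt's theorem \cite{Bh} in the form \cite[Theorem C]{BMP1}. For $p=0$, the groups vanish on every regular $V'$, by \cite[Theorem B(i)]{Mu} and duality.

A \emph{boundary} on $V$ is a formal combination $\Gamma$ of proper closed subschemes with nonnegative rational coefficients. On every sufficiently high alteration, these subschemes and $g^{-1}\Gamma$ are Cartier divisors. Inequalities between boundaries, and positivity of expressions such as $L-\Gamma$, are understood on such an alteration. We often omit pull-backs from the notation. If $\Gamma$ comes from the affine scheme $A$, or from a closed subscheme of it, then $-\Gamma$ is semiample.

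\begin{defn}
Let $L$ be a line bundle and $\Gamma$ a boundary on $V$. On sufficiently high alterations put $L'=g^*L(-g^{-1}\Gamma)$, and define
$$B(V,L,\Gamma)=\bigcap_g\Tr_gH^0(V',\omega_{V'}\otimes L').$$
Let $E$ be a prime divisor, not contained in the support of $\Gamma$, at whose generic point $V$ is regular. Extend $\ord_E$ to the algebraic closure, and let $E'\subset V'$ be the prime divisor determined by this extension. With $\omega_{V'}(E')=\mathcal Hom(\mathcal I_{E'},\omega_{V'})$, define
$$B_E(V,L,\Gamma)=\bigcap_g\Tr_gH^0(V',\omega_{V'}(E')\otimes L').$$
All extensions of $\ord_E$ are conjugate, so the choice does not matter. By convention, a module $B$ whose boundary involves $\Div(0)$ is zero.
\end{defn}

By Matlis duality, $B(V,L,\Gamma)$ is the image of $\varprojlim H^0(V',\omega_{V'}\otimes L')$, which is the dual of $\varinjlim H^n_\m(V',L'^{-1})$. The same holds for $B_E$, with $\mathcal I_{E'}\otimes L'^{-1}$ in place of $L'^{-1}$.

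\begin{lem}\label{basic}
\begin{enumerate}
\item The module $B(V,L,\Gamma)$ decreases as $\Gamma$ increases. For a section $s$ of a line bundle $Q$, one has $B(V,L\otimes Q,\Gamma+\Div s)=sB(V,L,\Gamma)$.
\item If $g:V_1\to V$ is a surjective generically finite morphism of $A$-varieties, then $\Tr_gB(V_1,L,\Gamma)=B(V,L,\Gamma)$.
\item Let $g:V'\to V$ be a birational alteration on which the subschemes in $\Gamma$ are Cartier divisors, and put $G=g^{-1}\Gamma$. Then
$$B(V,L,\Gamma)\subseteq H^0(V',\omega_{V'}(-\lfloor G\rfloor)\otimes L).$$
Equality holds if $p=0$ and $g$ is a log resolution.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear, and (2) follows from the description by inverse limits. The inclusion in (3) can be checked in codimension one, where it follows from the projection formula. Suppose that $p=0$ and $g$ is a log resolution, and let $h:V''\to V'$ be a high alteration. Since $(V',G-\lfloor G\rfloor)$ is klt, the integral divisor $K_{V''}-h^*(K_{V'}+G-\lfloor G\rfloor)$ has coefficients greater than $-1$, so it is effective. Hence, for a section $\theta$ of the right-hand side, $h^*\theta$ is a section of $\omega_{V''}\otimes L(-h^*G)$. Its trace is $(\deg h)\theta$.
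\end{proof}

The first part of the next lemma is a version of the lifting theorem of \cite{BMP1}. The second is the usual Koszul argument for Skoda's theorem (cf.~\cite{ST}).

\begin{lem}\label{lifting}
\begin{enumerate}
\item If $L-\Gamma$ is big and semiample, then the residue along $E$ maps $B_E(V,L,\Gamma)$ onto $B(E,L|_E,\Gamma|_E)$.
\item Let $Q$ be a line bundle generated by sections $s_1,\dots,s_\nu$, and let $\varepsilon>0$ be rational. If $L-\Gamma-\nu\varepsilon Q$ is big and semiample, then
$$B(V,L,\Gamma)=\sum_iB(V,L,\Gamma+\varepsilon\Div s_i).$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Theorem \ref{vanishing}, the connecting map
$$\varinjlim H^{n-1}_\m(E',L'^{-1}|_{E'})\longrightarrow\varinjlim H^n_\m(V',\mathcal I_{E'}\otimes L'^{-1})$$
is injective. The assertion follows by duality, provided that every alteration of $E$ is dominated by some $E'$. By flattening, such an alteration is dominated by a finite cover of a blowing-up of $E$. After blowing up the same center in $V$, we may assume that $E'$ dominates this blowing-up. As $V''$ runs through the finite covers of $V'$, the limit of the divisors $E''$ is the absolute integral closure of $E'$, because a quotient of an absolutely integrally closed domain by a prime is again absolutely integrally closed. So some $E''$ dominates the given alteration.

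(2) By Lemma \ref{basic}, we may pass to an alteration on which $\Gamma$ is Cartier, $\varepsilon Q$ is a line bundle $Q'$, and $\varepsilon\Div s_i=\Div\sigma_i$ for sections $\sigma_i$ generating $Q'$. The Koszul complex
$$0\to L'^{-1}\to(L'^{-1}\otimes Q')^{\oplus\nu}\to\dots\to L'^{-1}\otimes Q'^{\nu}\to0$$
is exact on every further alteration. In the limit, its terms have no cohomology in degrees below $n$. Thus the first map is injective on $\varinjlim H^n_\m$, and we dualize.
\end{proof}

The following lemma lets us take $p^e$-th roots of linear relations, even in mixed characteristic.

\begin{lem}\label{roots}
Suppose that $p>0$ and $q=p^e$. If $s=s_1+\dots+s_\nu$ in $H^0(V,Q)$, then
$$B(V,L,\Gamma+\tfrac1q\Div s)\subseteq\sum_iB(V,L,\Gamma+\tfrac1q\Div s_i)+B(V,L,\Gamma+\tfrac1q\Div p).$$
\end{lem}

\begin{proof}
Pass to an alteration $V'$ on which $Q=Q'^q$, $s=\sigma^q$, $s_i=\sigma_i^q$ and $p=\pi^q$. The section $(\sigma-\sum\sigma_i)^q$ is divisible by $p$. By normality, $\sigma=\sum\sigma_i+\pi\rho$ for a section $\rho$ of $Q'$. By Lemma \ref{basic}, an element of the left-hand side is $\Tr(\sigma\theta)$ with $\theta\in B(V',L\otimes Q'^{-1},\Gamma)$. The elements $\Tr(\sigma_i\theta)$ and $\Tr(\pi\rho\theta)$ lie in the respective summands on the right.
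\end{proof}

Now let $X=V(I)\subset A$ be reduced of pure codimension $c\ge1$, with components $X_j$, and assume that $A$ is regular at their generic points. Let $Y=\sum t_iY_i$, where the $t_i$ are positive real numbers and no $Y_i=V(\fa_i)$ contains a component of $X$. Let $T=V(I_T)$ be the union of the non-regular loci of $A$ and $X$, with its reduced structure. A \emph{perturbation} of $Y$ is a boundary $Y'=\sum t_i'Y_i+\delta T$ with rational numbers $t_i'>t_i$ and $\delta>0$.

\begin{defn}\label{adjoint}
Let $V$ be the blowing-up of $A$ along $X$, let $H=I\sO_V$, and let $E_j\subset V$ be the prime divisor dominating $X_j$. The \emph{adjoint module} of $(A,Y)$ along $X$ is the directed union
$$\adj_X(A,Y)=\bigcup_{Y'}\sum_jB_{E_j}(V,H^c,Y')\subseteq\omega_A,$$
taken over all perturbations $Y'$ of $Y$.
\end{defn}

The inclusion in $\omega_A$ holds because $H\subseteq\mathcal I_{E_j}$. Small perturbations are customary in mixed characteristic; see \cite{BMP2}. Proposition \ref{comparison} shows that Definition \ref{adjoint} gives the classical objects in equal characteristic.

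\section{Test modules of torsion-free modules}

In this section, $X=\Spec R$ is an integral closed subscheme of $A$ with function field $K$, and $\Gamma$ is a boundary on $X$. Let $\cM$ be a finitely generated torsion-free $R$-module of rank $c\ge1$. Let $\cD$ be the image of $\bigwedge^c\cM$ in $\det\cM_K$. For a $(c-1)$-tuple $f$ in $\cM$, put $\cD_f=f_1\wedge\dots\wedge f_{c-1}\wedge\cM\subseteq\cD$.

\begin{defn}
Let $\PP(\cM)$ be the closure of the generic fiber $\PP^{c-1}_K$ in $\operatorname{Proj}\operatorname{Sym}\cM$. We put
$$B(\cM,\Gamma)=B(\PP(\cM),\sO(c),\Gamma)\subseteq\omega_X\otimes\det\cM_K .$$
For the zero module, we put $B(0,\Gamma)=0$.
\end{defn}

The inclusion is restriction to the generic fiber. Explicitly, let $f_1,\dots,f_c$ be a basis of $\cM_K$. A section $\theta$ is sent to $\theta_0\otimes f_1\wedge\dots\wedge f_c$, where $\theta_0$ is the iterated residue of $\theta/(f_1\cdots f_c)$ along $f_1=\dots=f_{c-1}=0$. This is compatible with traces for finite extensions of $K$. Signs play no role, and we ignore them.

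Let $X'=\PP(\cD)$ be the blowing-up of $\cD$. Its closed fiber has dimension $\ell-1$, where $\ell$ is the analytic spread of $\cD$. The pull-back of $\cM$ to $X'$, modulo torsion, is a vector bundle $N$. Put $D=\det N=\cD\sO_{X'}$, $P=\PP_{X'}(N)$ and $H=\sO_P(1)$. By Lemma \ref{basic} (2), $B(\cM,\Gamma)=B(P,H^c,\Gamma)$.

\begin{prop}\label{sandwich}
\begin{enumerate}
\item Suppose that $c\ge2$. Let $0\ne u\in\cM_K$, and let $\fb\subseteq R$ be a nonzero ideal with $\fb u\subseteq\cM$. If $\overline\cM$ is the image of $\cM$ in $\cM_K/Ku$, then
$$u\wedge B(\overline\cM,\Gamma+V(\fb))\subseteq B(\cM,\Gamma).$$
\item For every $f$, one has $B(\cD_f,\Gamma)\subseteq B(\cM,\Gamma)\subseteq B(\cD,\Gamma)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The prime divisor $E=\PP(\overline\cM)\subset\PP(\cM)$ is the closure of the hyperplane $u=0$ in the generic fiber. By Lemma \ref{lifting} (1), an element of $B(\overline\cM,\Gamma+V(\fb))$ is the residue of some
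$$\theta\in B_E(\PP(\cM),\sO(c-1),\Gamma+V(\fb)).$$
On every high alteration, $u$ is a section of $\sO(1)\otimes(\fb\sO)^{-1}$ vanishing along $E'$. Hence $u\theta\in B(\cM,\Gamma)$. On the generic fiber, $u\theta$ is the wedge product of $u$ with the residue of $\theta$.

(2) If $\cD_f\neq0$, the first inclusion follows by applying (1) successively to $f_1,\dots,f_{c-1}$, with $\fb=R$. For the second, let $X''\to X'$ be a high alteration. Then $P''=\PP_{X''}(N)$ is an alteration of $P$, and
$$H^0(P'',\omega_{P''}\otimes H^c(-\Gamma))=H^0(X'',\omega_{X''}\otimes D(-\Gamma)).$$
Take traces and intersect over $X''$.
\end{proof}

\begin{prop}\label{easy}
If $p=0$, or $c=1$, or $\ell\le2$, then $B(\cD_f,\Gamma)=B(\cM,\Gamma)=B(\cD,\Gamma)$ for some $f$.
\end{prop}

\begin{proof}
For $c=1$ the three modules $\cD_f$, $\cM$, $\cD$ coincide, so let $c\ge2$.

Suppose that $\ell\le2$. At a given point of $X'$, linear dependence of $c-1$ sections of $N$ is a condition of codimension two. Since $k$ is infinite, a general $f$ is independent at every point of the closed fiber, and hence everywhere. Then $\cD_f\sO_{X'}=D$, so $B(\cD_f,\Gamma)=B(\cD,\Gamma)$.

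Suppose that $p=0$. Take a log resolution $X''\to X'$ of $\Gamma$, with inverse image $G$ of $\Gamma$, and put $P''=\PP_{X''}(N)$. Lemma \ref{basic} (3), applied to $P''$ and to $X''$, gives
$$B(\cM,\Gamma)=H^0(P'',\omega_{P''}\otimes H^c(-\lfloor G\rfloor))=B(\cD,\Gamma).$$
Partition the closed fiber of $P''$ into smooth locally closed $k$-varieties, each of which is contained in or disjoint from every component of $G$. A general $u\in\cM$ is transversal to all of them. Hence $E=\Div u\subset P''$ is regular and has simple normal crossings with $G$, as one checks at closed points. Its fibers over $X''$ are nonempty linear spaces, so $E$ is connected. It is therefore a log resolution of $(\PP(\overline\cM),\Gamma)$, with $\overline\cM$ as in Proposition \ref{sandwich}. For $\theta\in B(\cM,\Gamma)$, the residue of $\theta/u$ along $E$ lies in $B(\overline\cM,\Gamma)$, by Lemma \ref{basic} (3). Thus $B(\cM,\Gamma)=u\wedge B(\overline\cM,\Gamma)$, and we conclude by induction on $c$.
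\end{proof}

We come to the main step. Let $\fc=\cD\cdot\Hom_R(\cD,R)\subseteq R$ be the trace ideal of $\cD$. It defines the locus where $\cD$ is not invertible.

\begin{thm}\label{bourbaki}
Suppose that $p>0$ and $\ell\le p+1$. Assume that $\Gamma=\Gamma_0+\delta V(\fc)$ for a boundary $\Gamma_0$ on $X$ and a rational number $\delta>0$. Then
$$B(\cM,\Gamma)=\sum_fB(\cD_f,\Gamma).$$
\end{thm}

\begin{proof}
We may assume that $c\ge2$. Put $r=c-1$ and $m=c+p$. The closed fiber of $P$ has dimension $\ell+c-2<m$. So $m$ general elements $z_1,\dots,z_m\in\cM$ generate $H$, and hence $N$. Their $c$-fold wedge products $\Delta_J$, for $J\subset\{1,\dots,m\}$ with $|J|=c$, generate $D$. On a high alteration, $\fc\sO$ is the product of $D$ and a globally generated line bundle. Therefore
\begin{equation}\label{positive}
aH+bD-\Gamma\ \text{ is big and semiample for all rational $a>0$, $b\ge-\delta$.}
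\end{equation}
Fix $q=p^e$, large in terms of $c$, $m$ and $\delta$. For a boundary $\Theta$ and a section $s$ of a line bundle on $P$, we abbreviate
$$B[\Theta]=B(P,H^c,\Gamma+\Theta),\qquad B\langle s\rangle=B[\tfrac1q\Div s].$$

\begin{cln}
$B[0]=\sum_{|\alpha|=cq-m+1}B\langle z^\alpha\rangle$.
\end{cln}

\begin{proof}[Proof of Claim 1]
By \eqref{positive}, we can apply Lemma \ref{lifting} (2) $cq-m$ times with $Q=H$ and $\varepsilon=1/q$. This gives $B[0]=\sum_{|\alpha|=cq-m}B\langle z^\alpha\rangle$. To gain one more factor, we reduce the number of generators from $m$ to $c$.

Fix $\alpha$ with $|\alpha|=cq-m$, and let $Z_J\subset P$ be the common zero scheme of the $z_j$ with $j\in J$. By Cramer's rule, $Z_J\le\Div\Delta_J$. Lemma \ref{lifting} (2), with $Q=D$ and $\varepsilon=m/q$, gives
$$B\langle z^\alpha\rangle\subseteq\sum_{\Delta_J\ne0}B[\tfrac1q\Div z^\alpha+\tfrac mqZ_J].$$
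On the blowing-up of $Z_J$, the line bundle $Q=H-Z_J$ is generated by the $c$ sections $z_j$, $j\in J$. It is big, because $Z_J$ misses the generic fiber. Since $\frac{m-c}qQ-\Gamma$ is big and semiample, Lemma \ref{lifting} (2) with $\varepsilon=1/q$ shows that the $J$-th summand equals
$$\sum_{j\in J}B[\tfrac1q\Div(z^\alpha z_j)+\tfrac{m-1}qZ_J].$$
This is contained in $\sum_jB\langle z^\alpha z_j\rangle$.
\end{proof}

Let $\Lambda=\bigoplus_{a,b\ge0}H^0(P,H^a\otimes D^b)$. Take variables $a_{ij}$ for $1\le i\le r$ and $1\le j\le m$, and consider the following polynomials over $\Lambda$:
$$f_i=\sum_ja_{ij}z_j,\qquad h_j=f_1\wedge\dots\wedge f_r\wedge z_j,$$
$$\Psi=(f_1\cdots f_r)^{q-1},\qquad\Phi_j=\Psi h_j^{\,r}.$$
Here $h_j$ is expanded multilinearly, so that its coefficients are among the $\pm\Delta_J$. Since $k$ is infinite, interpolation shows that the values of such a polynomial at the points $a\in R^{rm}$ generate the same $R$-module as its coefficients.

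\begin{cln}
$B[0]\subseteq\sum_{j,a}B\langle\Phi_j(a)\rangle+B\langle p\rangle$, where $a$ runs through $R^{rm}$.
\end{cln}

\begin{proof}[Proof of Claim 2]
Put $q'=q/p$. If $|\alpha|\ge cq-m+1$, then
$$\sum_j\lfloor\alpha_j/q'\rfloor\ge\frac{cq-m+1-m(q'-1)}{q'}>cp-m=r(p-1)-1.$$
So $z^\alpha$ is divisible by the $q'$-th power of a monomial of degree $r(p-1)$, and the quotient has degree at least $cq'-m+1$. By induction, $z^\alpha$ is divisible by a product $\prod_{0\le i<e}\mu_i^{p^i}$ of powers of monomials $\mu_i$ of degree $r(p-1)$. Such a product can be written as $z^{\beta_1}\cdots z^{\beta_r}$, where the base $p$ digits of the entries of each $\beta_i$ add up to $p-1$ in each of the $e$ places. By Lucas' theorem, the multinomial coefficients $\binom{q-1}{\beta_i}$ are prime to $p$. Thus $z^\alpha$ is a multiple of a coefficient of $\Psi$. Claim 1 and Lemma \ref{roots} now give
\begin{equation}\label{psi}
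B[0]\subseteq\sum_aB\langle\Psi(a)\rangle+B\langle p\rangle.
\end{equation}

Next, fix $J=\{j_1,\dots,j_r,j\}$. Take new variables $s_1,\dots,s_r$ and substitute
$$a_{ij_i}\mapsto a_{ij_i}+s_iz_j,\qquad a_{ij}\mapsto a_{ij}-s_iz_{j_i}\qquad(1\le i\le r).$$
This fixes each polynomial $f_i$, and hence $\Psi$. The polynomial $h_j$ does not involve $a_{1j},\dots,a_{rj}$. It acquires degree at most one in each $s_i$, and the coefficient of $s_1\cdots s_r$ is $\pm z_j^r\Delta_J$. So the coefficient of $(s_1\cdots s_r)^r$ in the transform of $\Phi_j$ is $\pm\Psi\cdot(z_j^r\Delta_J)^r$. It follows that every element $\Psi(a)(z_j^r\Delta_J)^r$ lies in the ideal of $\Lambda$ generated by the values of $\Phi_j$.

The sections $(z_j^r\Delta_J)^r$ with $j\in J$ generate $H^{r^2}\otimes D^r$, and their number is independent of $q$. The $H$-degree of $\frac1q\Div\Psi(a)$ is less than $c-1$. Hence \eqref{positive} and Lemma \ref{lifting} (2) give
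$$B\langle\Psi(a)\rangle=\sum_J\sum_{j\in J}B\langle\Psi(a)(z_j^r\Delta_J)^r\rangle.$$
The claim follows from \eqref{psi} and a second application of Lemma \ref{roots}.
\end{proof}

\begin{cln}
If $f$ is the tuple in $\cM$ given by $a\in R^{rm}$, then $B\langle\Phi_j(a)\rangle\subseteq B(\cD_f,\Gamma)$.
\end{cln}

\begin{proof}[Proof of Claim 3]
We may assume that $\Phi=\Phi_j(a)\ne0$. Let $X''\to X'$ be an alteration on which $\cD_f$ becomes invertible and $\Gamma$ becomes a Cartier divisor $G$, and put $P''=\PP_{X''}(N)$. By Lemma \ref{basic} (2), it suffices to show that every $\theta\in B(P'',H^c,G+\frac1q\Div\Phi)$ is a section of $\omega_{X''}\otimes\cD_f\sO_{X''}(-G)$. This can be checked over the local ring $O$ of a codimension one point of $X''$. Let $\varpi$ be a uniformizer of $O$.

Write $N\otimes O=N_1\oplus Oy$, where $N_1$ is the saturation of $\sum Of_i$. Let $b$ be the length of $N_1/\sum Of_i$. Then $f_1\wedge\dots\wedge f_r\wedge y$ generates $\cD_fO=\varpi^b\det(N\otimes O)$. Write $\theta=\theta_0\otimes f_1\wedge\dots\wedge f_r\wedge y$. We must show that $\ord\theta_0\ge\ord G$.

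The lattice $N^\circ$ with basis $\varpi^{-b}f_1,\dots,\varpi^{-b}f_r,y$ contains $N\otimes O$. Let $v$ be the divisorial valuation given by the special fiber of $\PP_O(N^\circ)$. At $v$, both $H$ and $\sO_{\PP(N^\circ)}(1)$ are generated by $y$. Hence $v(f_i)=b$, and the order of $\theta$ at $v$ is $\ord\theta_0+rb$. As a section of $D$, the element $h_j(a)\in\cD_f$ has order at least $b$. Therefore
$$v(\tfrac1q\Div\Phi)\ge\frac{(q-1)rb+rb}q=rb.$$
Apply Lemma \ref{basic} (3) on a model of $P''$ on which $v$ is a divisor. We obtain $\ord\theta_0+rb\ge\ord G+rb$, as required.
\end{proof}

Put $\Sigma=\sum_fB(\cD_f,\Gamma)$. By Proposition \ref{sandwich} and Claims 2 and 3,
$$\Sigma\subseteq B[0]\subseteq\Sigma+B[\tfrac1q\Div p].$$
If $p=0$ in $R$, we are done. Otherwise, the same argument applies, with the same $q$, to $\Gamma+\frac iq\Div p$ for $0\le i<q$. It gives $B[\frac iq\Div p]\subseteq\Sigma+B[\frac{i+1}q\Div p]$. Hence $B[0]\subseteq\Sigma+pB[0]$, and $B[0]=\Sigma$ by Nakayama's lemma.
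\end{proof}

\section{Restriction formula in arbitrary characteristic}

We return to the situation of Definition \ref{adjoint}. Let $K_j$ be the function field of $X_j$, and let $\cN_j$ be the image of $I$ in $I\otimes_SK_j$. This is a torsion-free module of rank $c$ on $X_j$. Put
$$\tau(X,\cN,Y)=\bigoplus_j\bigcup_{Y'}B(\cN_j,Y'|_{X_j}),$$
where $Y'$ runs through the perturbations of $Y$. Define $\tau(X,\cD,Y)$ and $\tau(X,\cD_f,Y)$ in the same way, from the modules $\cD$ and $\cD_f$ attached to each $\cN_j$. Let $\ell$ be the largest analytic spread of $\cD$ on a component. By the fundamental local isomorphism, all these test modules lie in
$$\bigoplus_j\omega_{X_j}\otimes\det(I\otimes K_j)\cong\bigoplus_j\omega_A\otimes K_j.$$
We denote the image of $\adj_X(A,Y)$ in this module by $\adj_X(A,Y)|_X$. When $\omega_A\cong\sO_A$, it is the ideal $\adj_X(A,Y)\sO_X$.

\begin{thm}\label{restriction}
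Let $A$ be the spectrum of a complete Noetherian local domain with infinite residue field of characteristic $p\ge0$. Let $X=V(I)$ be a reduced closed subscheme of pure codimension $c\ge1$, at whose generic points $A$ is regular. Let $Y$ be a positive real combination of closed subschemes containing no component of $X$. Then $\adj_X(A,Y)|_X=\tau(X,\cN,Y)$ and
$$\sum_f\tau(X,\cD_f,Y)\subseteq\adj_X(A,Y)|_X\subseteq\tau(X,\cD,Y),$$
where $f$ runs through the $(c-1)$-tuples in $I$.
\begin{enumerate}
\item If $p=0$, or $c=1$, or $\ell\le2$, then both inclusions are equalities.
\item If $p\ge\ell-1$, and in particular if $p\ge\dim X-1$, then the first inclusion is an equality.
\end{enumerate}
\end{thm}

\begin{proof}
The fiber of the blowing-up $V\to A$ over the generic point of $X_j$ is $\PP(I\otimes K_j)$. Thus $E_j=\PP(\cN_j)$ and $H|_{E_j}=\sO(1)$. By Lemma \ref{lifting} (1), the residue along $E_j$ maps $B_{E_j}(V,H^c,Y')$ onto $B(\cN_j,Y'|_{X_j})$. It kills $B_{E_i}(V,H^c,Y')$ for $i\ne j$, since these sections have no pole along $E_j$.

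This residue is the natural map $\omega_A\to\omega_A\otimes K_j$. Indeed, let $f_1,\dots,f_c$ generate $I$ at the generic point of $X_j$, and use the coordinates $f_1/f_c,\dots,f_{c-1}/f_c,f_c$ on $V$. Both maps send $\theta$ to the iterated residue of $\theta/(f_1\cdots f_c)$ along these coordinates, tensored with $f_1\wedge\dots\wedge f_c$. They differ only in whether the residue along $f_c$ is taken first or last. This proves that $\adj_X(A,Y)|_X=\tau(X,\cN,Y)$.

The two inclusions and (1) now follow from Propositions \ref{sandwich} and \ref{easy}. For (2), we may assume that $p>0$, and we work on one component $X_j$. The module $\cN_j$ is locally free outside $T$, so $V(\fc)$ is supported in $T$. Given a perturbation $Y'$, we can therefore find a perturbation $Y''$ and a rational $\delta>0$ with $Y''+\delta V(\fc)\le Y'$ on $X_j$. By Theorem \ref{bourbaki},
$$B(\cN_j,Y')\subseteq B(\cN_j,Y''+\delta V(\fc))\subseteq\sum_fB(\cD_f,Y'').$$
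Taking the union over $Y'$ completes the proof.
\end{proof}

We next identify the adjoint module with the ideals of \cite{Ta1}.

\begin{prop}\label{comparison}
\begin{enumerate}
\item Suppose that $p=0$. Let $\pi:\widetilde A\to A$ be a log resolution of $X+Y+T$ on which the strict transforms $\widetilde E_j$ of the $E_j$ are disjoint. Then
$$\adj_X(A,Y)=H^0\Bigl(\widetilde A,\omega_{\widetilde A}\bigl(\textstyle\sum_j\widetilde E_j-c\,\pi^{-1}(X)-\lfloor\pi^{-1}(Y)\rfloor\bigr)\Bigr).$$
\item If $S$ is regular and $F$-finite of characteristic $p>0$, then $\adj_X(A,Y)=\widetilde\tau_I(S,\prod\fa_i^{t_i})\,\omega_A$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The right-hand side $M$ is unchanged when $Y$ is replaced by a small perturbation $Y'$. As in Lemma \ref{basic} (3), it contains $M'=\sum_jB_{E_j}(V,H^c,Y')$. By the equality in that lemma, the residues map $M$ to $\bigoplus_jB(E_j,H^c,Y')$, with kernel $B(V,H^c,Y')\subseteq M'$. By Lemma \ref{lifting} (1), $M'$ maps onto this direct sum. Hence $M'=M$.

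(2) Identify $\omega_A$ with $S$, and let $\kappa^e:F^e_*S\to S$ be the trace of the $e$-th Frobenius map. By \cite[Proposition 2.5 (4)]{Ta1},
\begin{equation}\label{testideal}
\widetilde\tau_I=\sum_{e\ge e_0}\kappa^e\Bigl(\gamma I^{c(q-1)}\prod\fa_i^{\lceil t_iq\rceil}\Bigr)\qquad(q=p^e)
\end{equation}
for every $e_0$ and every $(I,*)$-test element $\gamma$. By \cite[2.4 and 2.6]{Ta1}, every element of $I_T$ outside the minimal primes of $I$ has a power which is such a test element.

The module $B(\cN_j,0)$ is nonzero. Indeed, by Proposition \ref{sandwich} it contains a nonzero multiple of $B(X_j,\sO_{X_j},0)$, which is the parameter test module \cite{BST}. By the proof of Theorem \ref{restriction}, $M_0=\sum_jB_{E_j}(V,H^c,0)$ is therefore not contained in any minimal prime of $I$. So we can choose $\gamma\in M_0I_T\prod\fa_i$. On an alteration $V'$, the Frobenius trace maps $\omega_{V'}(E_j'-qG)$ to $\omega_{V'}(E_j'-G)$ for every Cartier divisor $G$, and it commutes with the trace to $A$. Hence the $e$-th summand of \eqref{testideal} lies in $\sum_jB_{E_j}(V,H^c,Y')$, for $t_i'=(\lceil t_iq\rceil+1)/q$ and $\delta=1/q$.

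Conversely, fix $j$ and a perturbation $Y'$. Decreasing $Y'$, we may assume that $q_0Y'$ has integer coefficients for a power $q_0$ of $p$. Let $W$ be the normalized blowing-up of $\fb=I^{cq_0}I_T^{\delta q_0}\prod\fa_i^{t_i'q_0}$. For $n\ge1$, put $M_n=H^0(W,\omega_W(E_j')\otimes\fb^n\sO_W)\subseteq S$. The $e$-th Frobenius map of $W$ gives an alteration of $V$, so
$$B_{E_j}(V,H^c,Y')\subseteq\kappa^e(M_{q/q_0})\qquad(q\ge q_0).$$
By finite generation, there is $n_0\ge1$ with $M_n=\fb^{n-n_0}M_{n_0}$ for $n\ge n_0$. Outside $T$, $V$ is the blowing-up of a regular scheme along a regular center, and so $M_{n_0}\subseteq I^{c(q_0n_0-1)}$ there. Thus a power of $I_T$ multiplies $M_{n_0}$ into this ideal. Since $\delta>0$ and $t_i'>t_i$, for any fixed $\nu$ and all large $q$ we get
$$M_{q/q_0}\subseteq I_T^\nu I^{c(q-1)}\prod\fa_i^{\lceil t_iq\rceil}.$$
For large $\nu$, the ideal $I_T^\nu$ lies in the ideal generated by the test elements. By \eqref{testideal}, $\kappa^e(M_{q/q_0})\subseteq\widetilde\tau_I$.
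\end{proof}

\begin{rem}\label{dictionary}
(1) Suppose that $A$ is regular and $X$ is normal and Gorenstein. Then $\cD\omega_X=\cD_X\cdot\omega_A|_X$. Indeed, for a regular sequence $f_1,\dots,f_c$ in $I$ which generates $I$ generically, linkage identifies $(f_1\wedge\dots\wedge f_c)\,\omega_X$ with $((f_1,\dots,f_c):I)\cdot\omega_A|_X$. So we regard $\cD_f\subseteq\cD=\cD_X$ as ideals of $\sO_X$. If $p=0$, then $\tau(X,\cD,Y)=\J(X,V(\cD_X)+Y|_X)$ by Lemma \ref{basic} (3). Completing at closed points, we recover \eqref{takagi} from Theorem \ref{restriction}. In the $F$-finite case, $\tau(X,\cD,Y)$ and $\tau(X,\cD_f,Y)$ are the test ideals of \cite{HY}. This follows from their description by alterations (\cite[Theorem A]{ST} and the discussion following it) and their invariance under small perturbations.

(2) Suppose that $A$ is smooth in characteristic zero and $X$ is any subvariety of dimension $d$. Then $\cD\cdot\Omega^d_X=\operatorname{Jac}_X\cdot\omega_A|_X$ modulo torsion, so $\tau(X,\cD,Y)$ is the Mather multiplier ideal of \cite{EIM}. For singular $\Q$-Gorenstein $A$ in characteristic zero, Eisenstein \cite[\S3]{Ei} already computes the restriction on a factorizing resolution.

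(3) For rational $Y$, the proof of Theorem \ref{restriction} uses perturbations only in part (2). The other assertions also hold for the unperturbed modules.
\end{rem}

The next example shows that the bound $\ell\le2$ in Theorem \ref{restriction} (1) is optimal for every prime $p$, even under Takagi's hypotheses on $A$ and $X$. The obstruction is the digit condition which also distinguishes the Frobenius powers of \cite{HTW} from ordinary powers.

\begin{eg}\label{threefold}
Let $k$ be algebraically closed of characteristic $p>0$, and let $S=k[[x,y,z,u,v,w]]$. Let $I$ be generated by
$$g_1=yv-zu,\qquad g_2=z^3-xv,\qquad g_3=xu-z^2y,$$
$$h_1=yw-z^2x,\qquad h_2=uw-z^4,$$
and put $Y=(1-\frac5{7p})(\Div x+\Div y)+\frac9{7p}\Div z$. We show that \emph{$X$ is a normal Gorenstein threefold and}
$$xy\in\tau(X,\cD_X,Y),\qquad xy\notin\adj_X(A,Y)\sO_X.$$
We may compute in the polynomial ring. Grade it by $\Z^3$ through the map to $k[x^{\pm1},y^{\pm1},z]$ given by $u\mapsto z^2y/x$, $v\mapsto z^3/x$, $w\mapsto z^2x/y$.

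The projections to $\Z^2$ of the degrees of $x,y,u,v,w$ are, in cyclic order, the rays of a smooth complete fan. Let $\varphi$ be the piecewise linear function with values $0,0,2,3,2$ on them. The five relations rewrite any monomial as a power of $z$ times a monomial in two adjacent variables, and these monomials have distinct degrees. So the quotient $R$ by $I$ is the semigroup ring of $\{\lambda\in\Z^3:\lambda_3\ge\varphi(\lambda_1,\lambda_2)\}$. Hence $\varphi$ is convex, and $R$ is a normal toric ring with $\omega_R=zR$.

We have the relations
\begin{equation}\label{syzygies}
xg_1=-yg_2-zg_3,\qquad xh_2=wg_3+z^2h_1.
\end{equation}
The element $\xi=g_2\wedge g_3\wedge h_1$ has degree $(1,1,7)$. The generators of $\omega_R$ and $\omega_S$ have degrees $(0,0,1)$ and $(0,1,8)$. So $\xi$ corresponds to $x\in\cD_X$, up to a scalar. By \eqref{syzygies}, $\cD$ also contains $(y/x)\xi$ and $(z/x)\xi$, so $(x,y,z)\subseteq\cD_X$. Subtracting the coefficients of $Y$ from $(1,1,1)=\deg(xy)+(0,0,1)$ gives
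$$\beta=\Bigl(\frac5{7p},\frac5{7p},1-\frac9{7p}\Bigr).$$
Its entries are positive and have sum $1+\frac1{7p}$. So $\beta$ is interior to the Newton polyhedron of $(x,y,z)R$. By the description of toric test ideals \cite[Theorem 4.8]{HY}, \cite{Bl}, this gives $xy\in\tau(X,\cD_X,Y)$.

Suppose that $xy\in\adj_X(A,Y)\sO_X$. We use \eqref{testideal} with $p^{e_0}>7p$, and omit $\gamma$, which only enlarges the ideal. Since $\kappa^e(I^{[q]})\subseteq I$, there are $q>7p$, a product $h\notin I^{[q]}$ of $3(q-1)$ of the five binomials, and a monomial $\mu$, such that
\begin{equation}\label{degree}
\deg h+\deg\mu+\lceil q((1,1,1)-\beta)\rceil=q(1,1,0)+(q-1)(0,1,8).
\end{equation}
The ideal $I^{[q]}$ is primary, so $h$ remains outside it after we invert $x$. Use \eqref{syzygies} to expand $h$ as a form in $g_2,g_3,h_1$. The coefficient of $(g_2g_3h_1)^{q-1}$ must be nonzero. Only $g_1$ and $g_2$ contribute powers of $g_2$, and only $h_1$ and $h_2$ contribute powers of $h_1$. So this coefficient is a single term
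$$\pm\binom{\alpha_2+\alpha_3}{\alpha_2}\binom{i+j}{i}(y/x)^{\alpha_2}(z/x)^{\alpha_3}(z^2/x)^i(w/x)^j,$$
where $\alpha_2+\alpha_3\le q-1$ is the exponent of $g_1$ in $h$. Put $\alpha_1=q-1-\alpha_2-\alpha_3$. Then $\binom{q-1}{\alpha_1,\alpha_2,\alpha_3}$ is prime to $p$. In particular, the leading digits satisfy
\begin{equation}\label{digits}
\lfloor p\alpha_1/q\rfloor+\lfloor p\alpha_2/q\rfloor+\lfloor p\alpha_3/q\rfloor=p-1.
\end{equation}

Let $C$ be the cone spanned by the unit vectors, $(-1,0,2)$ and $(0,-1,2)$. It contains the degrees of all six variables. We have
$$\deg h=(q-1)(0,1,7)+\alpha+i(-1,0,2)+j(0,-1,2),$$
so \eqref{degree} gives $\beta-\alpha/q\in C$. Every $\lambda\in C$ satisfies $\lambda_3\ge0$ and $\lambda_1,\lambda_2\ge-(\lambda_1+\lambda_2+\lambda_3)$. The entries of $\beta-\alpha/q$ have sum $\frac1{7p}+\frac1q$. Hence
$$\frac{\alpha_1}q,\ \frac{\alpha_2}q\le\frac6{7p}+\frac1q<\frac1p,\qquad\frac{\alpha_3}q\le1-\frac9{7p}<1-\frac1p.$$
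This contradicts \eqref{digits}. Adjoining variables gives examples in every dimension $d\ge3$.
\end{eg}

\begin{eg}\label{segre}
The formula in Theorem \ref{restriction} (2) can fail in every dimension $d\ge p+3$. With $k$ as above, let $S$ be the completion of the Segre ring $k[x_i,x_is,x_it:1\le i\le d]$ at its vertex, and let $I=(x_is,x_it:1\le i\le d)$. Then $X=\Spec R$ with $R=k[[x_1,\dots,x_d]]$, and $\cN=\n\oplus\n$, where $\n$ is the maximal ideal of $R$. Put $g=x_1(x_2\cdots x_d)^{p-1}$ and $Y=\frac1p\Div g$.

Proposition \ref{sandwich} (1), with $u=(1,0)$ and $\fb=\n$, shows that $\adj_X(A,Y)|_X$ contains the test ideal $\tau(\n^2g^{1/p})$. This monomial test ideal is $R$, because $\frac{p-1}p+\frac{d-1}p>2$. On the other hand, let $f=(a,b)\in\cN$. Then $\cD_f\subseteq(a,b)$, and
$$(a,b)^qg^{q/p}\subseteq\bigl((a,b)^{p-1}g\bigr)^{[q/p]}\subseteq(\n^{p-1}g)^{[q/p]}\subseteq\n^{[q]}$$
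for all $q=p^e\ge p$. Hence $\sum_f\tau(X,\cD_f,Y)\subseteq\n$.
\end{eg}

We finish with a form of inversion of adjunction in a fixed characteristic. It complements \cite[Corollary 3.4]{Ta1}, which concerns reduction modulo $p\gg0$.

\begin{cor}\label{inversion}
Suppose that $A$ is regular, $X=\Spec R$ is normal and Gorenstein, and either $p=0$ or $p\ge\dim X-1$. Then $\adj_X(A,Y)=\sO_A$ if and only if $\tau(X,\cD_f,Y)=\sO_X$ for some $f$. In particular, if $S$ is $F$-finite, then $(S,\prod\fa_i^{t_i})$ is purely $F$-regular along $I$ if and only if $(R,\cD_f\prod(\fa_iR)^{t_i})$ is strongly $F$-regular for some $f$.
\end{cor}

\begin{proof}
An ideal of $S$ is the unit ideal if and only if its image in $R$ is. A sum of ideals of the local ring $R$ is the unit ideal if and only if one of the summands is. The first assertion thus follows from Theorem \ref{restriction}. The second follows from Proposition \ref{comparison} (2), Remark \ref{dictionary} (1) and \cite[Proposition 2.5 (3)]{Ta1}.
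\end{proof}

\end{document}
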